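\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{{\rm i}}
\newcommand{\mm}{{\rm m}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\ad}{{\rm ad}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf A short KAM proof for reversible derivative wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

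\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short, self-contained proof of the theorem of Berti, Biasco and Procesi on analytic, linearly stable quasi-periodic solutions of reversible derivative wave equations. The asymptotics of the normal frequencies is read off from a quasi-mode, so that no T\"oplitz structure is carried along the iteration. The proof covers every positive mass and corrects a numerical factor in the twist condition.
\\[1.5mm]
{\sc AMS subject classification}: 37K55, 35L05.

\section{Introduction}

The KAM theorems of Kuksin \cite{K}, Wayne \cite{W} and P\"oschel \cite{Po1}-\cite{Po2} for wave equations rely on a smoothing effect. A nonlinearity without derivatives gains one derivative when the equation is written as a first order system, and so it shifts the $j$-th normal frequency by $O(1/j)$. This decay is what makes it possible to impose the second order Melnikov conditions. The gain is lost for the derivative nonlinear wave equation (DNLW)
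\be\label{DNLW}
y_{tt}-y_{xx}+\mm y=g(x,y,y_x,y_t)\,,\qquad x\in\T:=\R/2\pi\Z\,,\quad \mm>0\,.
\ee
Bourgain \cite{Bo} found periodic solutions for a quadratic nonlinearity in $y_t$, and Craig \cite{C} asked for more general results. After treating a Hamiltonian model in \cite{BBP1}, Berti, Biasco and Procesi \cite{BBP} constructed stable quasi-periodic solutions of \eqref{DNLW} under the assumptions
\be\label{rev}
g(x,y,p,-v)=g(x,y,p,v)=g(-x,y,-p,v)\,,
\ee
which make the equation reversible, in the sense of Moser \cite{Mo}, on functions even in $x$.

In \cite{BBP} the decay of the frequency shifts is recovered by showing that a class of \emph{quasi-T\"oplitz} vector fields is preserved by every operation of the KAM scheme. This notion comes from Procesi-Xu \cite{PX} and is related to the T\"oplitz-Lipschitz property of Eliasson-Kuksin \cite{EK}. It requires a notion of momentum, which in turn forces a symmetrization at each step. Another way to obtain such asymptotics is to conjugate the linearized operator to constant coefficients up to a smoothing remainder, as in Baldi-Berti-Montalto \cite{BBM}. For linear Klein-Gordon equations this is done, even with perturbations of order two, by Berti-Feola-Procesi-Terracina \cite{BFPT}.

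The purpose of this paper is to show that neither is needed for \eqref{DNLW}. The normal frequencies are Floquet exponents of a linear wave equation, and they can be located \emph{after} each KAM step by testing that equation on one explicit approximate solution. The iteration itself then involves only bounded matrices.

\subsection{Main results}

Let $g$ be real analytic on $\T\times\mathcal U$, where $\mathcal U$ is a neighborhood of $0\in\R^3$, and let
\be\label{cubic}
g=g_3+g_{\ge5}\,,\qquad g_3:=\kappa_1y^3+\kappa_2\,y\,y_x^2+\kappa_3\,y\,y_t^2\,,
\ee
where $g_{\ge 5}$ vanishes at least to order five in $(y,y_x,y_t)$ and may depend on $x$. Fix a set $\I$ of $d\geq1$ positive integers, and put $\la_j:=\sqrt{j^2+\mm}$, $\bar\om:=(\la_i)_{i\in\I}$. The \emph{twist} condition is
\be\label{twist}
c_i:=3\kappa_1+\kappa_2\,i^2+\kappa_3\,\la_i^2\neq0\,,\qquad\forall\, i\in\I\,.
\ee

\begin{theorem}\label{main}
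Let $\mm>0$ and assume \eqref{rev}, \eqref{cubic}, \eqref{twist}. There is a Cantor-like set $\mathcal C\subset(0,\infty)^d$, with $r^{-d}|\mathcal C\cap(0,r]^d|\to1$ as $r\to0$, such that for every $\xi\in\mathcal C$ equation \eqref{DNLW} has a quasi-periodic solution
\be\label{sol}
y=\sum_{j\in\I}\sqrt{8\xi_j}\,\la_j^{-1}\cos(\om_jt)\cos(jx)+r_\xi(\om t,x)\,,\qquad \om=\om(\xi)=\bar\om+O(|\xi|)\,,
\ee
even in $t$ and even in $x$. The remainder $r_\xi$ is analytic and $O(|\xi|)$ on a fixed complex neighborhood of $\T^d\times\T$. On the phase space of functions even in $x$, an analytic quasi-periodic change of variables reduces the linearized equation to a constant coefficient system with purely imaginary spectrum. All the Lyapunov exponents are zero.
\end{theorem}

This is Theorem 1.1 of \cite{BBP}. We comment on the two differences in the hypotheses, and on the stability statement.

\begin{enumerate}
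\item {\bf Mass.} In \cite{BBP} a non-resonance condition excludes finitely many masses from each compact interval. We do not need it, by Lemma \ref{nondeg}. For $g=yy_x^2+\ldots$ a statement covering all masses was announced in \cite{BBP2}.
\item {\bf Twist.} The arXiv version of \cite{BBP} has $\kappa_1$ in place of $3\kappa_1$ in \eqref{twist}. The two conditions agree if $\kappa_1=0$, and both hold if the $\kappa_l$ are non-negative and not all zero. The factor $3$ comes from differentiating $y^3$, see \eqref{Nres}. It has to be restored: without it the statement is false, by Proposition \ref{counter} below.
\item {\bf Stability.} The reduction holds in Sobolev and in analytic spaces, and it includes the tangential directions. The reduced system is diagonal, except for a nilpotent block of size $2d$ which describes the twist.
\end{enumerate}

The following example is not used in the proof of Theorem \ref{main}.

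\begin{proposition}\label{counter}
Let $\mm=1$, $\I=\{1\}$. There is a real analytic $g$ satisfying \eqref{rev}, \eqref{cubic} with $(\kappa_1,\kappa_2,\kappa_3)=(-2,-6,6)$, for which \eqref{DNLW} has no sequence of $2\pi/\om$-periodic solutions $y=A\cos(\om t)\cos x+o(A)$ with $A\to0$, $\om\to\sqrt2$.
\end{proposition}

\begin{proof}
The substitution $y=w+w^3$ transforms $w_{tt}-w_{xx}+w=w^5\cos2x$ into an equation \eqref{DNLW} of the stated form, and $w=A\cos(\om t)\cos x+o(A)$. Projecting the equation for $w$ on $\cos(\om t)\cos x$ gives $2-\om^2=O(A^4)$. Projecting on $\cos(5\om t)\cos 7x$ gives $25(2-\om^2)\,o(A)=A^5/512+o(A^5)$, a contradiction.
\end{proof}

Here $c_1=0$, whereas $\kappa_1+\kappa_2+\kappa_3\la_1^2=4$. The mass condition of \cite{BBP} asks that the numbers $x_j:=4\sqrt2/\la_j$ and $x_i\pm x_j$, for $i,j\ne1$, are not in $3\Z\setminus\{0\}$, and it holds too. Indeed the $x_j^2$ are rational, so $x_i\pm x_j$ is a non-zero rational only if $x_i$, $x_j$ are both rational. This forces $i,j\ge7$, and so $x_i,x_j\le4/5$.

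\subsection{About the proof of Theorem \ref{main}}

\noindent{\bf Newton scheme.} We improve at the same time a torus $u$, a linear change of variables $M$ and a constant matrix $Z$, so that $u$ becomes invariant and $M$ conjugates the linearized equation to $Z$. The nonlinear equation is never transformed, and there are no action-angle variables. For finite dimensional Hamiltonian systems this kind of scheme is due to Luque-Villanueva \cite{LV}, see also \cite{CFH}. As in \cite{LGJV} and \cite{BB}, the tangential block is controlled by differentiating the invariance equation.
\\[1mm]
{\bf Quasi-modes.} Since $u$ is given in the original variables, the linearized equation is at every step a wave equation with variable lower order coefficients. Geometric optics \cite{L} provides approximate solutions $e^{\ii(\la_jt+jx)}e^{\alpha(\om t,x)}$, where $\alpha$ solves a transport equation, solvable by \eqref{rev}. Inserting them in the reduced equation gives $\Om_j=\la_j+O(1/j)$, up to the current error (Proposition \ref{asym}). This replaces the whole quasi-T\"oplitz theory. The ansatz is classical, but we have not seen it used in this way in a KAM iteration.
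\\[1mm]
{\bf Small divisors.} The first step and the counting of resonances follow P\"oschel \cite{Po1}-\cite{Po2}. From \cite{BBP1}, \cite{BBP} we borrow the use of two Diophantine constants, one being the power $3/2$ of the other. No result of these papers is assumed.

\section{Functional setting}

We fix $\mu\in(0,1/2)$, take $\e>0$ small and set $\g:=\e^{3/2}$. The positive constants $C,c$ and the smallness of $\e$ depend only on $\mm,\I,g,\mu$. Define
\be\label{T}
T_{ji}:=\Big(1-\frac{\delta_{ji}}4\Big)\frac{c_i}{\la_j\la_i^2}\,,\qquad j\ge0\,,\ i\in\I\,.
\ee
The square block $T_\I:=(T_{ji})_{j,i\in\I}$ is invertible, by \eqref{twist} and because the matrix $(1-\delta_{ji}/4)$ has no eigenvalues other than $-1/4$ and $d-1/4$. Our parameter is the frequency
\[
\om=\bar\om-\e T_\I\zeta\in\cO_*:=\bar\om-\e T_\I[\mu,1]^d\,,
\]
and $\zeta$ is regarded as a function of $\om$. The actions in \eqref{sol} will be $\xi=\e\zeta$.

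\subsection{Complex formulation and norms}

After the rescaling $y\to\sqrt\e\,y$ the right hand side of \eqref{DNLW} becomes $\e f$, where $f=g_3+O(\e)$. Let $D:=\sqrt{\mm-\partial_{xx}}$ and $u^\pm:=Dy\mp\ii v$, $v=y_t$, that is
\be\label{yv}
y=\tfrac12D^{-1}(u^++u^-)\,,\qquad v=\tfrac\ii2(u^+-u^-)\,.
\ee
A \emph{vector} is a pair $u=(u^+,u^-)$ of functions of $(\ph,x)\in\T^d\times\T$, even in $x$. Then $u(\om t,x)$ solves the equation if
\be\label{F}
F(u):=(\cD-\Lambda)u+\e N(u)=0\,,\qquad \cD:=-\ii\,\om\cdot\partial_\ph\,,\quad\Lambda:={\rm diag}(D,-D)\,,
\ee
where $N(u):=(f,-f)$, with $f$ evaluated at $(x,y,y_x,v)$ given by \eqref{yv}. We write $N_3$ for the part of $N$ coming from $g_3$, and
\[
L(u):=\cD-\Lambda+\e N'(u)\,.
\]
We expand $u^\sigma=\sum_{\ell\in\Z^d,\,j\ge0}u_{(\sigma,j)}(\ell)e^{\ii\ell\cdot\ph}\cos jx$. A \emph{site} is a pair $a=(\sigma_a,j_a)$. It is \emph{tangential} if $j_a\in\I$ and \emph{normal} otherwise. We put $-a:=(-\sigma_a,j_a)$ and $\la_a:=\sigma_a\la_{j_a}$, and we denote by $\mathbf e_a$ the basis vectors. A \emph{matrix} is a $\ph$-dependent operator with entries $\sum_\ell A_{ab}(\ell)e^{\ii\ell\cdot\ph}$.

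All the coefficients are functions of $\om$ in a compact set $\cO\subset\cO_*$, measured in the algebra norm $|h|_\cO:=\sup|h|+\g\,{\rm Lip}(h)$. Note that $|\zeta_i^{\pm1/2}|_\cO\le C$ and $|\om-\bar\om|_\cO\le C\e$. For $0\le s\le1$, scalar functions $q=\sum q_{\ell k}e^{\ii(\ell\cdot\ph+kx)}$, vectors and matrices have the norms
\[
\|q\|_s:=\sum_{\ell,k}|q_{\ell k}|_\cO\,e^{s|\ell|+\rho|k|}\,,\qquad\|u\|_s:=\|u^+\|_s+\|u^-\|_s\,,
\]
\[
\|A\|_s:=\sup_b\sum_{\ell,a}|A_{ab}(\ell)|_\cO\,e^{s|\ell|+\rho|j_a-j_b|}\,,
\]
where $|\ell|:=\sum|\ell_i|$. We fix $\rho>0$ so small that the Taylor coefficients of order $n$ of $g$, which are functions of $x$, have norm at most $C^n$. Functions and matrices form Banach algebras, and $\|Au\|_s\le\|A\|_s\|u\|_s$. Lipschitz estimates are thus included in all the bounds below. Identities involving unbounded operators, such as $\cD$ and $\Lambda$, are meant on vectors with exponentially decaying coefficients.

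\subsection{Reversibility}

We say that a vector or a matrix is \emph{real} if its coefficients $u_a(\ell)$, $A_{ab}(\ell)$ are real. Let
\[
(Su)_a(\ell):=u_{-a}(-\ell)\,.
\]
A vector is \emph{$S$-even}, resp.\ \emph{$S$-odd}, if $Su=u$, resp.\ $Su=-u$. An operator is $S$-even, resp.\ $S$-odd, if it commutes, resp.\ anticommutes, with $S$. For example $\cD$ and $\Lambda$ are $S$-odd. If $u$ is real and $S$-even then $u^-=\overline{u^+}$, the functions $y,v$ in \eqref{yv} are real valued, $y$ is even in $\ph$ and $v$ is odd in $\ph$.

\begin{lemma}\label{nonlin}
For $u,\tilde u$ in a fixed ball of the norm $\|\cdot\|_s$ we have $\|N(u)\|_s+\|N'(u)\|_s\le C$ and
\[
\|N'(u)-N'(\tilde u)\|_s\le C\|u-\tilde u\|_s\,,\qquad\|(N-N_3)(u)\|_s+\|(N-N_3)'(u)\|_s\le C\e\,.
\]
If $u$ is real and $S$-even then $N(u)$ and $N'(u)$ are real and $S$-odd. The same is true for $N_3$.
\end{lemma}

\begin{proof}
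The linear maps $u\mapsto y,y_x,v$ are bounded. So $f$, $f-g_3$ and their derivatives are estimated by their power series in the algebra of functions. By \eqref{rev}, $N(u)$ is even in $x$. The column $(\sigma,k)$ of $N'(u)$ is the pair of functions
\[
\pm\tfrac12\big(\la_k^{-1}f_y\cos kx-k\la_k^{-1}f_{p}\sin kx+\ii\sigma f_v\cos kx\big)\,.
\]
The $h$-th harmonic of $f_y,f_p,f_v$ moves $k$ to $|k\pm h|$, which is within $|h|$ of $k$. This gives the matrix bounds.

The map $S$ replaces $(y,v)(\ph)$ by $(y,-v)(-\ph)$. Hence $N(Su)=-SN(u)$, because $f$ is even in $v$. A vector is real if and only if $u(-\ph)=\overline{u(\ph)}$. In that case $(y,v)(-\ph)=(\bar y,-\bar v)(\ph)$, and so $N(u)$ is real. The claims on $N'$ follow by differentiation.
\end{proof}

\subsection{Approximate tori}

Let $V\simeq\R^{2d}$ be the space of constant real vectors supported on the tangential sites. We split $V=V^+\oplus V^-$ into $S$-even and $S$-odd vectors.

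\begin{definition}{\bf (Normal form)}
A normal form is a real, $S$-odd, $\ph$-independent matrix $Z=\Om+B$, where $\Om={\rm diag}(\Om_a)$ vanishes on the tangential sites, $B$ is supported on the tangential block, and $BV^-=0$. We write $\Om_j:=\Om_{(+,j)}$.
\end{definition}

Since $BV^+\subset V^-$, we have $B^2=0$. The unperturbed normal form $Z^*=\Om^*+B^*$ is
\be\label{Zstar}
\begin{aligned}
\Om^*_j&:=\la_j-\e(T\zeta)_j\,,&& j\notin\I\,,\\
(B^*w)_{(\pm,k)}&:=\mp\e\sum_{i\in\I}\sqrt{\zeta_k\zeta_i}\,T_{ki}\,(w_{(+,i)}+w_{(-,i)})\,,&& k\in\I\,.
\end{aligned}
\ee
Let $G$ be the diagonal matrix with entries $e^{\ii\sigma_a\ph_{j_a}}$ on the tangential sites and $1$ on the others. The unperturbed torus, which corresponds to the main term of \eqref{sol}, is
\[
u^*:=Gz^*\,,\qquad z^*:=\sum_{i\in\I}\sqrt{8\zeta_i}\,(\mathbf e_{(+,i)}+\mathbf e_{(-,i)})\,.
\]
The scales of the iteration are
\be\label{scales}
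\theta_\nu:=\e^{\frac13(3/2)^\nu}\,,\qquad K_\nu^{6\tau+4}:=\theta_\nu^{-1/8}\,,\qquad s_\nu:=\tfrac12+2^{-\nu-1}\,,\qquad\tau:=2d+5\,.
\ee
We restrict once and for all to the set $\cO_0$ of the $\om\in\cO_*$ such that
\be\label{dioph}
|\om\cdot\ell-k|\ge\e K_0^{-1}\langle\ell\rangle^{-d-1}\,,\qquad\forall\,(\ell,k)\in\Z^{d+1}\setminus\{0\}\,,\qquad\langle\ell\rangle:=\max\{1,|\ell|\}\,.
\ee

\begin{definition}{\bf (Approximate torus)}\label{approx}
An approximate torus of order $\nu$ on $\cO\subset\cO_0$ is a triple $(u,M,Z)$, formed by a real $S$-even vector, a real $S$-even matrix and a normal form, such that, for $s=s_\nu$,
\be\label{close}
\e^{-1/2}\|u-u^*\|_s+\|M-G\|_s+\g^{-1}\|Z-Z^*\|_s\le\e^{1/7}
\ee
and the errors
\[
E:=F(u)\,,\qquad R:=M^{-1}L(u)M-(\cD-Z)
\]
satisfy $\|E\|_s,\|R\|_s\le\g\theta_\nu$. We call the left hand side of \eqref{close} the distance between $(u,M,Z)$ and $(u^*,G,Z^*)$, and define the distance between any two triples in the same way.
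\end{definition}

By \eqref{close} and Neumann series, $\|M^{\pm1}\|_s\le C$, $\|B\|_s\le C\e$, and $B:V^+\to V^-$ has an inverse of norm at most $C\e^{-1}$. Moreover
\be\label{Omclose}
|\Om_a-\Om^*_a|\le\g\,,\qquad{\rm Lip}(\Om_a-\Om_a^*)\le\e^{1/7}\,.
\ee

\subsection{Resonances of low order}

A \emph{wave} is a point $p=(\pm\la_{|k|},k)$ with $k\in\Z$. It is tangential if $|k|\in\I$. Each site $a$ carries the waves $(\la_a,\pm j_a)$. The next lemma is a variant of the one in \cite{Po2}.

\begin{lemma}\label{waves}
Let $p_1,p_2$ be tangential waves.

$i)$ If $p_1+p_2=(\eta,k)\neq0$ then $\eta\ne\pm k$.

$ii)$ If $p_3,p_4$ are waves and $p_1+p_2+p_3+p_4=(\delta,0)$, then either $|\delta|\ge c$, or the four waves form two opposite pairs.
\end{lemma}

\begin{proof}
For a wave $p=(\la,k)$ put $t:=\la+k$, so that $\la-k=\mm/t$. The number $t$ determines $p$, and $-t$ corresponds to $-p$. In $i)$ we have $\eta+k=t_1+t_2\ne0$ and $\eta-k=\mm(t_1+t_2)/(t_1t_2)\neq0$.

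In $ii)$, if $\delta=0$ then $\sum t_n=\sum t_n^{-1}=0$. Hence the polynomial $\prod(X-t_n)$ is even, and its roots form two opposite pairs. It remains to bound the non-zero values of $\delta$ from below, for each of the finitely many $p_1,p_2$. If $p_1+p_2=0$ they are of the form $\pm2\la_j$. Otherwise they can accumulate only at $\eta\pm k$ or at infinity, and $i)$ applies.
\end{proof}

\section{Asymptotics of the normal frequencies}

The next proposition is the main point of the paper. It uses no information on how $M$ was constructed.

\begin{proposition}\label{asym}{\bf (Quasi-modes)}
The normal frequencies of an approximate torus of order $\nu$ satisfy
\[
|\Om_j-\la_j|\le C\big(\e^{1/2}j^{-1}+\g\theta_\nu\big)\,,\qquad\forall\,j\ge1\,,\ j\notin\I\,.
\]
\end{proposition}

\begin{proof}
Fix $\om$. In this proof $O(\cdot)$ refers to the sum of the moduli of the Fourier coefficients. A matrix $A$ acts on this norm with bound $\|A\|_s$. Let $q_0,q_1,q_2=O(\e)$ be the functions $\e f_y,\e f_p,\e f_v$ evaluated at $u$, and set, with $\ph=\om t$,
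\[
\mathcal Lh:=h_{tt}-h_{xx}+\mm h-q_0h-q_1h_x-q_2h_t\,.
\]
By \eqref{rev}, $q_1$ is odd in $x$, $q_2$ is odd in $\ph$, and $\mathcal L$ commutes with $x\mapsto-x$.
\\[1mm]
{\sc Step 1: the transport equation.} The function $q_1+q_2$ has zero average. So by \eqref{dioph} there is an analytic $\alpha$ with zero average such that
\be\label{transport}
2(\om\cdot\partial_\ph-\partial_x)\alpha=q_1+q_2\,.
\ee
Write $q_1+q_2=q^*+q'$, where $q^*$ is obtained by replacing $f,u$ with $g_3,u^*$. Then $q^*=O(\e)$ is a trigonometric polynomial with zero average. Each of its harmonics $(\ell,k)\neq0$ is such that $(\bar\om\cdot\ell,k)$ is a non-zero sum of two tangential waves. For these harmonics $|\om\cdot\ell-k|\ge c$, by Lemma \ref{waves}-$i)$. On the other hand $\|q'\|_{1/2}\le C\e^{3/2+1/7}$ by \eqref{close}. Since $K_0\le\e^{-1/24}$, we get
\[
\sum_{\ell,k}(1+|\ell|+|k|)^2|\alpha_{\ell k}|\le C\e+CK_0\,\e^{1/2+1/7}\le\e^{1/2}\,.
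\]
Thus $A:=e^\alpha=1+O(\e^{1/2})$, and its first and second derivatives are $O(\e^{1/2})$.
\\[1mm]
{\sc Step 2: the quasi-mode.} Let $\psi:=e^{\ii(\la_jt+jx)}$ and $H:=\psi\,A(\om t,x)$. Since $\la_j^2=j^2+\mm$,
\[
\psi^{-1}\mathcal LH=2\ii(\la_jA_t-jA_x)-\ii(jq_1+\la_jq_2)A+O(\e^{1/2})=O(\e^{1/2})\,,
\]
because $\la_j-j$ is bounded and the terms proportional to $j$ cancel by \eqref{transport}. Define $h$ and the vector $w$ by
\[
h:=\frac{H(t,x)+H(t,-x)}{4\la_j}\,,\qquad Dh\mp\ii h_t=e^{\ii\la_jt}\,w^\pm(\om t,x)\,.
\]
If $A$ were equal to $1$ we would have $w=\mathbf e_{(+,j)}$. As $\la_{|j+k|}\le\la_j+|k|$, we obtain $w=\mathbf e_{(+,j)}+O(\e^{1/2})$, uniformly in $j$. Moreover, by \eqref{yv} and \eqref{F},
\[
\big((L(u)+\la_j)w\big)^\pm=\mp e^{-\ii\la_jt}\mathcal Lh=O(\e^{1/2}j^{-1})\,.
\]
{\sc Step 3: comparison with the normal form.} By \eqref{close}, $z:=M^{-1}w=\mathbf e_{(+,j)}+O(\e^{1/7})$, and
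\[
(\cD-Z+\la_j)z=M^{-1}(L(u)+\la_j)w-Rz=O(\e^{1/2}j^{-1}+\g\theta_\nu)\,.
\]
The coefficient of the left hand side with $\ell=0$, $a=(+,j)$ is $(\la_j-\Om_j)(1+O(\e^{1/7}))$.
\end{proof}

\section{The KAM step}

In this section and in the next one $(u,M,Z)$ is an approximate torus of order $\nu$ on $\cO$. We write $\theta,K,s$ for $\theta_\nu,K_\nu,s_\nu$, and $s_+:=s_{\nu+1}$, $P:=K^{6\tau+4}=\theta^{-1/8}$. Let $\Pi$ be the projection on the harmonics $|\ell|\le K$. For $\e$ small we have $e^{-K(s-s_+)}\le\theta$ for all $\nu$. Hence, for vectors and for matrices,
\be\label{tail}
\|(1-\Pi)X\|_{s_+}\le\theta\|X\|_s\,.
\ee

\subsection{Homological equations}

An index $(\ell,a,b)$ is \emph{trivial} if $\ell=0$ and either $a=b$, or $a,b$ are both tangential. We denote by $[X]$ the part of a matrix $X$ supported on the trivial indices.

\begin{definition}{\bf (Melnikov conditions)}
We denote by $\cO_+$ the compact set of the $\om\in\cO$ such that, for every non-trivial index with $|\ell|\le K$, the divisor $\Delta_{\ell ab}:=\om\cdot\ell-\Om_a+\Om_b$ satisfies
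\be\label{Mel}
|\Delta_{\ell ab}|\ge\begin{cases}\e K^{-\tau}&\text{if $a$ or $b$ is tangential,}\\ \g K^{-\tau}&\text{otherwise.}\end{cases}
\ee
\end{definition}

\begin{lemma}\label{homo}
Let the vector $Y$ and the matrix $X$ be real and $S$-odd. On $\cO_+$ the equations
\[
(\cD-Z)w=\Pi Y\,,\qquad(\cD-Z)W-W(\cD-Z)=\Pi X-[X]
\]
have real, $S$-even solutions, with $\|w\|_s\le\e^{-1}P\|Y\|_s$ and $\|W\|_s\le\g^{-1}P\|X\|_s$.
\end{lemma}

\begin{proof}
Since ${\rm Lip}(\Delta_{\ell ab})\le CK$, the norm $|1/\Delta_{\ell ab}|_{\cO_+}$ is at most $C\e^{-1}K^{2\tau+1}$ in the first case of \eqref{Mel}, and at most $C\g^{-1}K^{2\tau+1}$ in the second.

Let $\Delta$ denote the multiplication of the entries of a matrix by $\Delta_{\ell ab}$, and let $\ad_BX:=BX-XB$. The second equation reads $(\Delta-\ad_B)W=\Pi X-[X]$. The operators $\Delta$ and $\ad_B$ commute, preserve the matrices supported on non-trivial indices, and reverse the $S$-parity. Moreover $\ad_B^3=0$, because $B^2=0$. So a solution is
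\[
W:=\big(\Delta^{-1}+\Delta^{-2}\ad_B+\Delta^{-3}\ad_B^2\big)(\Pi X-[X])\,.
\]
In the last two terms every non-zero entry has a tangential site, and each factor $B$ contributes $C\e$. Thus $\|W\|_s\le C\g^{-1}K^{6\tau+3}\|X\|_s$.

In the first equation, the tangential part of the $\ph$-average of $Y$ lies in $V^-$, and we solve for it by inverting $B:V^+\to V^-$. On the remaining components $w:=(\Delta^{-1}+\Delta^{-2}B)\Pi Y$, where now $\Delta$ multiplies by $\om\cdot\ell-\Om_a$. This is the divisor $\Delta_{\ell ab}$ with $b$ tangential. Thus $\|w\|_s\le C\e^{-1}K^{4\tau+2}\|Y\|_s$.
\end{proof}

\subsection{The new approximate torus}

\begin{proposition}\label{step}{\bf (KAM step)}
On $\cO_+$ there are a real $S$-even vector $u_+$, a real $S$-even matrix $M_+$ and a normal form $Z_+$ such that, in the norm $\|\cdot\|_{s_+}$, the triple $(u_+,M_+,Z_+)$ is at distance at most $\theta^{1/2}$ from $(u,M,Z)$, and its errors $E_+,R_+$ are at most $\g\theta^{3/2}$.
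\end{proposition}

\begin{proof}
{\sc Step 1: the torus.} Solve $(\cD-Z)w=-\Pi M^{-1}E$ and put $u_+:=u+Mw$. Then $\|w\|_s\le C\e^{1/2}P\theta$. Since $L(u)M=M(\cD-Z+R)$, Taylor's formula gives
\[
E_+=M\big((1-\Pi)M^{-1}E+Rw\big)+O(\e\|w\|_s^2)\,,\qquad\|E_+\|_{s_+}\le C\g P^2\theta^2\,,
\]
by Lemma \ref{nonlin} and \eqref{tail}. Moreover $M^{-1}L(u_+)M=\cD-Z+R'$, where
\[
R':=R+\e M^{-1}\big(N'(u_+)-N'(u)\big)M\,,\qquad\|R'\|_s\le C\g P\theta\,.
\]
{\sc Step 2: the change of variables.} Let $W$ be given by Lemma \ref{homo} with $X=-R'$, so that $\|W\|_s\le CP^2\theta$. Put $M_+:=M(1+W)$ and $Z':=Z-[R']$. Then $M_+^{-1}L(u_+)M_+=\cD-Z'+R''$, where
\[
R'':=(1+W)^{-1}\big((1-\Pi)R'+R'W-W[R']\big)\,,\qquad\|R''\|_{s_+}\le C\g P^3\theta^2\,.
\]
{\sc Step 3: the tangential block.} The matrix $Z'$ has all the properties of a normal form, except that its tangential block $B'$ need not vanish on $V^-$. We show that it almost does. Differentiating $F(u_+)=E_+$ with respect to $\ph_k$, $k\in\I$, we get
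\be\label{diff}
(\cD-Z'+R'')z_k=-\ii M_+^{-1}\partial_{\ph_k}E_+\,,\qquad z_k:=-\ii M_+^{-1}\partial_{\ph_k}u_+\,.
\ee
The vector $z_k$ is real and $S$-odd. By \eqref{close} and the previous steps it differs by $O(\e^{1/7})$, in the norm $\|\cdot\|_0$, from
\[
-\ii G^{-1}\partial_{\ph_k}u^*=\sqrt{8\zeta_k}\,(\mathbf e_{(+,k)}-\mathbf e_{(-,k)})\,.
\]
Hence the tangential parts $\hat z_k$ of the $\ph$-averages of the $z_k$ form a basis of $V^-$, and the change of basis and its inverse are bounded by $C$. Averaging \eqref{diff} we find that $B'\hat z_k$ has norm at most $C(\|R''\|_{s_+}+\|E_+\|_{s_+})$. So, if $\pi$ is the projection on $V^-$ along $V^+$ and the normal sites, $\|B'\pi\|_{s_+}\le C\g P^3\theta^2$. We move this term into the error:
\[
Z_+:=Z'-B'\pi\,,\qquad R_+=R''-B'\pi\,.
\]
Now $Z_+$ is a normal form. The new errors are at most $C\g P^3\theta^2=C\g\theta^{13/8}$, and the distance between the two triples is at most $CP^2\theta=C\theta^{3/4}$.
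\end{proof}

\section{Measure estimates}

By \eqref{T}, $\bar\om\cdot(\om-\bar\om)=-\e(d-\frac14)\sum_ic_i\la_i^{-2}\zeta_i$. Therefore, on the normal sites, \eqref{Zstar} reads
\[
\Om_a^*=\la_a+\beta\la_a^{-1}\,\bar\om\cdot(\om-\bar\om)\,,\qquad\beta:=\frac4{4d-1}\,.
\]
So $\Delta^*_{\ell ab}(\om):=\om\cdot\ell-\Om^*_a+\Om^*_b$ is an affine function on $\R^d$, which does not depend on $\e$.

\begin{lemma}\label{nondeg}{\bf (Non-degeneracy)}
For every $\mm>0$ there is $c_0>0$ such that $|\Delta^*_{\ell ab}(\bar\om)|+|\nabla\Delta^*_{\ell ab}|\ge c_0$ for all non-trivial indices.
\end{lemma}

\begin{proof}
We first show that $\Delta^*_{\ell ab}\equiv0$ only for trivial indices. Let $n:=\ell\cdot\ell$. If $a,b$ are both tangential then $\ell=0$. If exactly one of them is normal, say $a$, then $\bar\om\cdot\ell=\la_a$ and $\ell=\beta\la_a^{-1}\bar\om$. Hence $n=\beta$, which is not an integer. If both are normal then
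\be\label{deg}
\bar\om\cdot\ell=\la_a-\la_b\,,\qquad\ell=\beta(\la_a^{-1}-\la_b^{-1})\bar\om\,,\qquad\text{and so}\quad n=-\beta\,\frac{(\la_a-\la_b)^2}{\la_a\la_b}\,.
\ee
If $\sigma_a=\sigma_b$ this forces $\ell=0$ and $a=b$. If $\sigma_a\ne\sigma_b$, put $j:=j_a$, $k:=j_b$, $r:=\la_j/\la_k$. Then \eqref{deg} gives
\[
(4d-1)n=4(r+r^{-1}+2)\,,\qquad\la_i^2=\vartheta_i\la_j\la_k\quad\text{with}\quad\vartheta_i:=\ell_i^2/(\beta n)\in\mathbb Q\,.
\]
Choose $i\in\I$ with $\ell_i^2\le n/d$, so that $\vartheta_i<1$. In the identities
\[
j^2+k^2-2i^2=(r+r^{-1}-2\vartheta_i)\la_j\la_k\,,\qquad j^2-k^2=(r-r^{-1})\la_j\la_k
\]
the factor $r+r^{-1}-2\vartheta_i$ is rational and positive. Hence $\la_j\la_k$, then $r-r^{-1}$, then $r$ are rational. Since $4(r+r^{-1})$ is an integer, $r$ or $r^{-1}$ belongs to $\{1,2,4\}$, and $(4d-1)n\in\{16,18,25\}$. The only possibility is $d=1$, $n=6$. But for $d=1$ the number $n$ is a square.

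Now suppose that $|\Delta^*(\bar\om)|+|\nabla\Delta^*|\to0$ along a sequence of non-trivial indices. Since $\nabla\Delta^*=\ell+O(1)$, we may assume that $\ell$ is constant. By the first part, after passing to a subsequence, one of $j_a,j_b$ tends to infinity. Then both do, because $\Delta^*(\bar\om)$ is bounded. Hence $\nabla\Delta^*\to\ell$, so that $\ell=0$. But then $|\Delta^*(\bar\om)|=|\la_a-\la_b|\ge\la_1-\la_0$, a contradiction.
\end{proof}

\begin{proposition}\label{meas}
We have $|\cO_*\setminus\cO_0|\le C\e^dK_0^{-1}$ and $|\cO\setminus\cO_+|\le C\e^dK^{-1}$.
\end{proposition}

\begin{proof}
The set $\cO_*$ has diameter $O(\e)$. For each $\ell\ne0$, condition \eqref{dioph} removes $O(|\ell|)$ slabs of width $O(\e K_0^{-1}|\ell|^{-d-2})$. This gives the first bound.

For a non-trivial index we claim that
\be\label{slab}
|\{\om\in\cO:|\Delta_{\ell ab}|<t\}|\le Ct\,\e^{d-1}\,,\qquad0<t\le\e\,.
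\ee
Indeed, if $|\nabla\Delta^*_{\ell ab}|\le c_0/2$ the set is empty, by Lemma \ref{nondeg} and \eqref{Omclose}. Otherwise, by \eqref{Omclose}, the difference quotients of $\Delta_{\ell ab}$ in the direction of $\nabla\Delta^*_{\ell ab}$ are at least $c_0/4$, and Fubini's theorem applies.

It remains to count the indices for which \eqref{Mel} can fail. They satisfy $|\Om_a-\Om_b|\le CK$. So at most $CK^{d+1}$ of them have a tangential site, and at most $CJK^{d+1}$ have two normal sites with
\[
\min\{j_a,j_b\}<J:=\e^{-1/2}K^{d+3}\,.
\]
There are no others. Indeed, if $j:=j_a$ and $k:=j_b$ are both at least $J$, then $\sigma_a=\sigma_b$ and $|j-k|\le CK$. By Proposition \ref{asym},
\[
|\Om_j-\Om_k-(j-k)|\le\mm|j-k|J^{-2}+C\e^{1/2}J^{-1}+C\g\theta\le C\e K^{-d-3}\,.
\]
As $(\ell,j-k)\ne0$, condition \eqref{dioph} gives $|\Delta_{\ell ab}|\ge\e K^{-d-2}-C\e K^{-d-3}\ge\g K^{-\tau}$.

Summing \eqref{slab}, and recalling that $\tau=2d+5$, we conclude that
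\[
|\cO\setminus\cO_+|\le C\e^{d-1}K^{d+1-\tau}(\e+J\g)\le C\e^dK^{-1}\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{First step}

\begin{proposition}\label{first}
There is an approximate torus $(u_0,M_0,Z^*)$ of order $0$ on $\cO_0$, at distance $O(\e^{1/2})$ from $(u^*,G,Z^*)$.
\end{proposition}

\begin{proof}
The component $a$ of $N_3(u)$ is a sum of monomials $u_{a_1}u_{a_2}u_{a_3}$, with $j_a=\pm j_{a_1}\pm j_{a_2}\pm j_{a_3}$. The monomials with two or more normal factors contribute neither to $N_3(u^*)$ nor to $N_3'(u^*)$, and we discard them. For the others, by Lemma \ref{waves}-$ii)$, the number $\la_{a_1}+\la_{a_2}+\la_{a_3}-\la_a$ is either zero or at least $c$ in modulus. We collect them accordingly into $N_{\rm res}$ and $N_{\rm nr}$. This splitting respects the symmetries of Lemma \ref{nonlin}.
\\[1mm]
{\sc The resonant part.} By \eqref{yv}, an ordered triple of waves $p_n=(\eta_n,k_n)$ contributes to $g_3$ the product of their amplitudes in $y$, multiplied by $\kappa_1-\kappa_2k_2k_3-\kappa_3\eta_2\eta_3$. By Lemma \ref{waves}-$ii)$, the resonant triples which produce the wave $p$ are the permutations of $(p,q,-q)$, with $q=(\pm\la_i,\pm i)$ and $i\in\I$. In the sum over these permutations the terms linear in $p$ cancel. The result is
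\[
6\kappa_1+2\kappa_2i^2+2\kappa_3\la_i^2=2c_i\quad\text{if }p\neq\pm q\,,\qquad c_i\quad\text{if }p=\pm q\,.
\]
Each $i\in\I$ gives two pairs $\{q,-q\}$, and for both the product of the amplitudes is $u_{(+,i)}u_{(-,i)}/(16\la_i^2)$. The site $a=(\sigma,j)$ enters $y$ as $(2\la_j)^{-1}u_a\cos jx$. Hence
\be\label{Nres}
N_{\rm res}(u)_a=\frac{\sigma u_a}{2\la_j}\sum_{i\in\I}\frac{(4-\delta_{ji})c_i}{16\la_i^2}\,u_{(+,i)}u_{(-,i)}=\frac{\sigma u_a}8\sum_{i\in\I}T_{ji}\,u_{(+,i)}u_{(-,i)}\,.
\ee
In particular $N_{\rm res}(Gz)=GN_{\rm res}(z)$. Since $\om=\bar\om-\e T_\I\zeta$, formulas \eqref{Nres} and \eqref{Zstar} give
\be\label{integrable}
(\cD-\Lambda)u^*+\e N_{\rm res}(u^*)=0\,,\qquad G^{-1}\big(\cD-\Lambda+\e N_{\rm res}'(u^*)\big)G=\cD-Z^*\,.
\ee
{\sc The non-resonant part.} Define, on the non-zero coefficients of the numerators,
\[
w_a(\ell):=-\frac{N_{\rm nr}(u^*)_a(\ell)}{\bar\om\cdot\ell-\la_a}\,,\qquad W_{ab}(\ell):=-\frac{N'_{\rm nr}(u^*)_{ab}(\ell)}{\bar\om\cdot\ell-\la_a+\la_b}\,.
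\]
Here $|\ell|\le3$ and the denominators are at least $c$ in modulus. The numerators are among the coefficients of $N_3(u^*)$ and $N_3'(u^*)$. So $w$ and $W$ are real, $S$-even, and bounded by $C$ in the norm $\|\cdot\|_1$. As $\om-\bar\om=O(\e)$,
\[
(\cD-\Lambda)w=-N_{\rm nr}(u^*)+O(\e)\,,\qquad(\cD-\Lambda)W-W(\cD-\Lambda)=-N'_{\rm nr}(u^*)+O(\e)\,.
\]
Put $u_0:=u^*+\e w$ and $M_0:=(1+\e W)G$. By Lemma \ref{nonlin} and \eqref{integrable}, both errors of $(u_0,M_0,Z^*)$ are at most $C\e^2\le\e^{11/6}=\g\theta_0$.
\end{proof}

\subsection{Iteration and conclusion}

\noindent{\bf Convergence.} Starting from Proposition \ref{first} we apply Proposition \ref{step} repeatedly. This gives approximate tori $(u_\nu,M_\nu,Z_\nu)$ of order $\nu$ on decreasing compact sets $\cO_\nu$. Condition \eqref{close} is preserved, because $C\e^{1/2}+\sum_\nu\theta_\nu^{1/2}\le\e^{1/7}$. On $\cO_\infty:=\bigcap_\nu\cO_\nu$ the triples converge in $\|\cdot\|_{1/2}$ to a triple $(u,M,Z)$ satisfying \eqref{close} and
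\be\label{limit}
F(u)=0\,,\qquad L(u)M=M(\cD-Z)\,.
\ee
By Proposition \ref{meas}, $|\cO_*\setminus\cO_\infty|\le C\e^d\sum_\nu K_\nu^{-1}=o(\e^d)$ as $\e\to0$, for each fixed $\mu$.

Since $u$ is real and $S$-even, \eqref{yv} defines a real valued analytic solution of the rescaled equation, even in $t$ and in $x$. Scaling back we get \eqref{sol} with $\xi=\e\zeta$ and $\om=\bar\om-T_\I\xi$. By \eqref{close}, the remainder is bounded by $\mm^{-1/2}\e$ for $|{\rm Im}\,\ph_i|\le1/2$, $|{\rm Im}\,x|\le\rho$.
\\[1mm]
{\bf Stability.} The entries of $M(\ph)^{\pm1}$ are bounded by $Ce^{-\rho|j_a-j_b|}$. So these matrices are bounded, and analytic in $\ph$, on each of the spaces
\[
\Big\{w\ :\ \|w\|^2:=\sum_a|w_a|^2e^{2\rho'j_a}(1+j_a)^{2p}<\infty\Big\}\,,\qquad0\le\rho'<\rho\,,\ p\in\R\,.
\]
Being real and $S$-even, they preserve the condition $w^-=\overline{w^+}$. By \eqref{limit}, the substitution $w=M(\om t)z$ transforms the linearized equation $\dot w=\ii\big(\Lambda-\e N'(u(\om t))\big)w$ into $\dot z=\ii Zz$. The flow of the latter is $e^{\ii t\Om}(1+\ii tB)$, with $\Om$ real and diagonal and $B^2=0$. Hence the spectrum is purely imaginary, and every non-zero solution satisfies
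\[
C^{-1}(1+|t|)^{-1}\le\|w(t)\|/\|w(0)\|\le C(1+|t|)\,,
\]
with $C$ depending also on $\rho',p$. So all the Lyapunov exponents vanish.
\\[1mm]
{\bf Density.} Let $\mathcal C_{\e,\mu}\subset[\mu,1]^d$ be the set of the $\zeta$ which correspond to $\cO_\infty$. It is compact, and it is nowhere dense by \eqref{dioph}. For fixed $\mu$, the measure of $[\mu,1]^d\setminus\mathcal C_{\e,\mu}$ tends to zero with $\e$. We can therefore choose $\mu_n\to0$ so slowly that, for all large $n$, the construction applies with $\e=2^{-n}$, $\mu=\mu_n$, and this measure is at most $\mu_n$. Define
\[
\mathcal C:=\bigcup_n\big\{2^{-n}\zeta\ :\ \zeta\in\mathcal C_{2^{-n},\mu_n}\,,\ \max_i\zeta_i>1/2\big\}\,.
\]
The part of the shell $(0,2^{-n}]^d\setminus(0,2^{-n-1}]^d$ which is not in $\mathcal C$ has measure at most $(d+1)\mu_n2^{-nd}$. Hence $\mathcal C$ has density $1$ at the origin. On this shell $\e\le2|\xi|$, so that $r_\xi=O(|\xi|)$. This proves Theorem \ref{main}. \qed

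\end{document}
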